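\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{\mathbf i}

\begin{document}
\title[Cobordisms of maps of bounded corank]{Cobordisms of maps with singularities of bounded corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} 57R45, 57R90, 55P42}

\begin{abstract}
Let $P$ be a smooth manifold. We prove that two bordant maps of corank at most $r$ of closed $n$-manifolds into $P$ are cobordant by a map of corank at most $r+\lceil\log_2(n+4)\rceil$. For oriented manifolds the increment is $2\lceil\log_3(n+4)\rceil$. Both increments are best possible up to $O(\log\log n)$. With the same increments, characteristic numbers are the only obstructions to lowering the corank within a bordism class, provided in the oriented case that $P$ has torsion free homology. As an application, every element of the $n$-th stable homotopy group of spheres is detected by singularities of corank $O(\log n)$.
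\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a closed smooth manifold of dimension $n\geq1$, let $P$ be a smooth manifold of dimension $p\geq1$, and put $k=p-n$. A smooth map $f:N\to P$ has \emph{corank at most $r$} if the rank of $df$ is everywhere at least $\min\{n,p\}-r$. Equivalently, the kernel and the cokernel of $df$ have ranks at most
\begin{equation}\label{ab}
a=r+\max\{0,-k\}\quad\text{and}\quad b=r+\max\{0,k\}.
\end{equation}
A (resp. an oriented) \emph{cobordism} between $f_i:N_i\to P$ $(i=0,1)$ is a smooth map $F:W\to P\times[0,1]$ of a compact (resp. oriented) manifold with boundary $N_0\cup(-N_1)$ which equals $f_i\times id$ on collars. In the oriented case $P$ is always oriented. Two maps are \emph{bordant} if some cobordism joins them. The bordism classes form the group $MO_n(P)$ (resp. $MSO_n(P)$).

For Thom--Boardman symbols $I\leq J$, Ando \cite{Ando,Ando2} introduced the groups $\mathfrak{NCob}_{n,P}^{(\Omega^I,\Omega^J)}$ and $\mathfrak{OCob}_{n,P}^{(\Omega^I,\Omega^J)}$ of maps with symbols at most $I$, modulo cobordisms with symbols at most $J$. He described them by the stable homotopy groups of Thom spaces. For $I=J=(1,0)$ and $P=S^n$ the oriented group contains the stable stem $\pi_n^S$, whereas for very large $J$ only ordinary bordism is left. We ask how singular a cobordism has to be before this happens. For fixed $k$, general position gives a bound of about $\sqrt n$ on the corank. We show that the answer is logarithmic. Put
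\[
\kappa(n)=\begin{cases}\lceil\log_2(n+4)\rceil&\text{in the nonoriented case,}\\ 2\lceil\log_3(n+4)\rceil&\text{in the oriented case.}\end{cases}
\]

\begin{theorem}\label{main1}
Let $f_i:N_i\to P$ $(i=0,1)$ be maps of corank at most $r$ of closed (resp. oriented) $n$-manifolds. If they are (resp. oriented) bordant, then there is a (resp. an oriented) cobordism between them of corank at most $r+\kappa(n)$.
\end{theorem}

We next ask which bordism classes contain a map of small corank. Let $\nu_f=f^*TP-TN$, and let $w$ and $\wp$ denote the total Stiefel--Whitney and Pontrjagin classes. For a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ and a total class $c$, put $\Delta_\lambda(c)=\det(c_{\lambda_i-i+j})$. With $a,b$ as in \eqref{ab}, the \emph{Thom numbers of order $r$} of $f$ are
\[
\langle\Delta_\lambda(w(\nu_f))\,f^*y,[N]\rangle\qquad(\lambda_{a+1}>b,\ y\in H^*(P;\F_2)),
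\]
together with, in the oriented case,
\[
\langle\Delta_\lambda(\wp(\nu_f))\,f^*y,[N]\rangle\qquad(\lambda_{\lfloor a/2\rfloor+1}>\lfloor b/2\rfloor,\ y\in H^*(P;\Q)).
\]
The first of the classes $\Delta_\lambda(w)$ is the Thom polynomial of the points of corank $r+1$, and together they span the ideal of classes supported on these points (compare \cite{Pr}). The Thom numbers are bordism invariants, and they vanish if $f$ has corank at most $r$.

\begin{theorem}\label{main2}
In the oriented case assume that $H_*(P;\Z)$ is torsion free. If the Thom numbers of order $r$ of $f:N\to P$ vanish, then $f$ is (resp. oriented) bordant to a map of corank at most $r+\kappa(n)$.
\end{theorem}

The logarithms in Theorem \ref{main1} are the correct ones, including their coefficients.

\begin{theorem}\label{main3}
Fix $k\in\Z$. There is a constant $c$ such that the following hold for all large $n$.

(i) There is a (resp. an oriented) null-bordant map $f:N^n\to P^{n+k}$ of closed manifolds, of corank at most $c\log\log n$, such that every (resp. oriented) null-cobordism of $f$ has a point of corank at least $\kappa(n)-c\log\log n$. In the nonoriented case with $k>0$, we can take $f$ to be an immersion.

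(ii) In the nonoriented case there is a map $f:N^n\to P^{n+k}$ of closed manifolds whose Thom numbers of order $1$ (of order $0$ if $k>0$) vanish, such that every smooth map bordant to $f$ has a point of corank at least $\kappa(n)-c\log\log n$.
\end{theorem}

The first entry of a Thom--Boardman symbol is the kernel rank, and symbols are ordered lexicographically. Hence Theorem \ref{main1} gives the following.

\begin{corollary}
Let $I=(i_1,i_2,\dots)$ and $J=(j_1,j_2,\dots)$ satisfy $j_1>i_1+\kappa(n)$. Then the forgetful homomorphisms
\[
\mathfrak{NCob}_{n,P}^{(\Omega^I,\Omega^J)}\longrightarrow MO_n(P),\qquad
\mathfrak{OCob}_{n,P}^{(\Omega^I,\Omega^J)}\longrightarrow MSO_n(P)
\]
are injective.
\end{corollary}

The question whether Thom polynomials are the only obstructions to eliminating singularities was raised for homotopy classes in \cite{AVGL}, and for cobordism classes by Sz\H{u}cs \cite{Sz}. Koschorke \cite{Ko} obtained exact sequences for the cobordism groups of maps of bounded corank and computed their ranks. For stable singularities with $k>0$, Sz\H{u}cs \cite{Sz} solved the elimination problem for a nonzero multiple of the given class, and reduced the cobordism groups to homology at primes greater than about $n/2$. A general description by Thom spectra is in \cite{Sa}. Theorems \ref{main1} and \ref{main2} are integral, and they hold in all dimensions and codimensions.

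The proofs rest on spectra $D_s$ which agree with $H\F_2$, $H\Z$ or $BP$ in a range exponential in $s$, and which map to the cobordism spectrum of maps of corank at most $s$ or $2s$. For $H\F_2$ this is essentially known. In that case $D_s$ has the cohomology of the spectrum $D(s)$ of Mitchell and Priddy \cite{MP}, which was split off Thom spectra by Takayasu \cite{Ta} and by Kashiwabara and Zare \cite{KZ}. The algebra in Section 4 is that of the Steinberg idempotent, for which we follow \cite{MP,Ku}. Our Thom spectra carry no natural action of the finite general linear group. We realize the idempotent by one map in two variables, and this construction also works for $H\Z$ and $BP$. The idea of obstructing singular maps by Steenrod operations on thickened skeleta is taken from Grant and Sz\H{u}cs \cite{GS}.

In Section 2 we pass from maps to Thom spectra, and in Section 3 we compute their homology. We construct $D_s$ in Section 4. Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorem \ref{main3} in Section 6. In Section 7 we return to the stable homotopy groups of spheres.

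\section{Preliminaries}

We write $S$ for the sphere spectrum, and we identify a pointed space with its suspension spectrum. For a prime $\ell$ and a spectrum $T$, let $T_\ell$ be the smash product of $T$ with the Moore spectrum of the $\ell$-adic integers $\Z_\ell$. Thus $\pi_*T_\ell=\pi_*T\otimes\Z_\ell$. If $T$ is bounded below and of finite type, then $T_\ell$ is its $\ell$-completion. An element of an abelian group is zero if it is zero after tensoring with $\Z_\ell$ for every $\ell$.

Let $\Omega^a(m,q)$ be the space of linear maps $\R^m\to\R^q$ of kernel rank at most $a$. Let $a,b\geq0$ and $k=b-a$. Consider the space of $m$-planes $V\subset\R^{m+k}\oplus\R^\infty$ whose projection to $\R^{m+k}$ has kernel rank at most $a$. It is a model of the Borel construction for the action of $GL(m)$ on $\Omega^a(m,m+k)$. Letting $m$ tend to infinity by $V\mapsto\R\oplus V$, we obtain a subspace $K(a,b)\subset BO$. Let $\widetilde K(a,b)\subset BSO$ be its double cover. Characteristic classes refer to $\nu=\varepsilon^{m+k}-\gamma^m$, where $\gamma^m$ is the canonical bundle.

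Let $M(a,b)$ be the Thom spectrum of $\nu-k$ over $K(a,b)$ in the nonoriented case, and over $\widetilde K(a,b)$ in the oriented case. Let $M$ denote $MO$ (resp. $MSO$), and let $U$ be the Thom class. Direct sums of planes give pairings
\begin{equation}\label{pair}
M(a,b)\wedge M(a',b')\longrightarrow M(a+a',b+b').
\end{equation}
They are compatible with the inclusions, with the unit $S\to M(0,0)$, and with the product of $M$.

\begin{lemma}\label{schubert}
The space $K(a,b)$ deformation retracts onto the union of the Schubert cells $[\lambda]$ of $BO$ with $\lambda_{a+1}\leq b$.
\end{lemma}

\begin{proof}
Let $\vartheta_1\geq\dots\geq\vartheta_m$ be the principal angles between $V$ and $\R^{m+k}$. The space $K(a,b)$ is defined by $\vartheta_{a+1}<\pi/2$. The union of cells is defined by $\dim(V\cap\R^{m+k})\geq m-a$, that is, by $\vartheta_{a+1}=0$. Move all the angles by the linear homotopy from the identity of $[0,\pi/2]$ to the map which collapses $[0,\vartheta_{a+1}]$ to $0$ and sends $[\vartheta_{a+1},\pi/2]$ linearly onto $[0,\pi/2]$.
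\end{proof}

Let $Z$ be the Thom spectrum of $p-TP$ over $P$. It is connective. By the Pontrjagin--Thom construction,
\[
\mathcal B(a,b)=\pi_n(M(a,b)\wedge Z)
\]
is the bordism group of triples $(N,f,\phi)$, where $f:N\to P$ is continuous and $\phi:TN\oplus\varepsilon^j\to f^*TP\oplus\varepsilon^j$ is a homomorphism of kernel rank at most $a$, with $j$ large. A smooth map of kernel rank at most $a$ has the class $[f]=[N,f,df]$. The group $\pi_n(M\wedge Z)$ is the ordinary bordism group of $P$. If $P$ is closed, Atiyah duality \cite{At} gives
\begin{equation}\label{dual}
\mathcal B(a,b)=[P_+,\Sigma^kM(a,b)].
\end{equation}

We use the following homotopy principle (\cite{Fe}, \cite[2.4.3]{Gr}). If $\rho<\dim Q$, then every homomorphism $TV\to TQ$ of rank at least $\rho$ is homotopic, through such homomorphisms, to the differential of a smooth map. The homotopy can be taken $C^0$-small on the underlying maps, and stationary near a closed set around which the homomorphism is already a differential.

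\begin{lemma}\label{hp}
(i) For each $x\in\mathcal B(a,b)$ there is a smooth map $f$ of kernel rank at most $a+1$ such that $[f]=x$ in $\mathcal B(a+2,b+2)$.

(ii) If $f_0$ and $f_1$ have kernel rank at most $a$ and $[f_0]=[f_1]$ in $\mathcal B(a,b)$, then they are joined by a cobordism of kernel rank at most $a+1$.
\end{lemma}

\begin{proof}
The inclusion $\Omega^a(m,q)\to\Omega^a(m+1,q+1)$ is $(m-1)$-connected. Indeed, the matrices with last row zero have codimension $m+1$, and the others fiber over $\R^{m+1}\setminus0$ with fiber $\Omega^a(m,q)\times\R^q$.

In (i) we may therefore represent $x$ with $j=1$. Let $\phi':TN\to f^*TP$ be obtained from $\phi$ by inclusion and projection. Its kernel rank is at most $a+1$. The linear homotopy from $\phi$ to $\phi'\oplus id$ has kernel rank at most $a+2$. The homotopy principle applies to $\phi'$, since $n-a-1<p$.

In (ii) we have a bordism $W$, a map $F:W\to P\times[0,1]$, and a stable homomorphism from $TW$ to $F^*T(P\times[0,1])$ of kernel rank at most $a$ which is $df_i\oplus id$ on the collars. Apply the same argument relative to the collars.
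\end{proof}

\section{Homology of the spaces $K(a,b)$}

Call $(a,b)$ \emph{good} if $a$ and $b$ are not both even. The zero homomorphism between sums of line bundles and trivial bundles defines maps
\begin{equation}\label{torus}
BO(1)^{a+b}\to K(a,b),\qquad BU(1)^{\lfloor a/2\rfloor+\lfloor b/2\rfloor}\to\widetilde K(a,b).
\end{equation}

\begin{proposition}\label{homology}
(i) The restriction $H^*(BO;\F_2)\to H^*(K(a,b);\F_2)$ is onto. Its kernel is spanned by the $\Delta_\lambda(w)$ with $\lambda_{a+1}>b$. The first map in \eqref{torus} is injective on mod $2$ cohomology.

(ii) Let $(a,b)$ be good, and let $\F$ be a field of characteristic not $2$. Then $H^*(BSO;\F)\to H^*(\widetilde K(a,b);\F)$ is onto. Its kernel is spanned by the $\Delta_\lambda(\wp)$ with $\lambda_{\lfloor a/2\rfloor+1}>\lfloor b/2\rfloor$. The second map in \eqref{torus} is injective on $\F$-cohomology.

(iii) Let $(a,b)$ be good. Then $H^*(\widetilde K(a,b);\F_2)=H^*(K(a,b);\F_2)/(w_1)$, and the map $H\Z_{(2)}\wedge\widetilde K(a,b)_+\to H\Z_{(2)}\wedge BSO_+$ of $H\Z_{(2)}$-modules has a left inverse.
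\end{proposition}

\begin{proof}
Write $K=K(a,b)$ and $\widetilde K=\widetilde K(a,b)$. We recall the hook Schur polynomials \cite{BR}. Let $c=\prod_{j\leq b}(1+y_j)/\prod_{i\leq a}(1+x_i)$. Then $\Delta_\lambda(c)=0$ if $\lambda_{a+1}>b$. Otherwise its leading term is $\pm x_1^{\lambda_1}\cdots x_a^{\lambda_a}y^\mu$, where $\mu$ is conjugate to $(\lambda_{a+1},\lambda_{a+2},\dots)$. These polynomials are therefore independent over every field. By Lemma \ref{schubert} their number in each degree is the number of cells of $K$. This proves (i).

Call the box $(i,j)$ of a Young diagram even or odd according to the parity of its content $j-i$. The incidence number of $[\lambda]$ and $[\mu]$ is $\pm2$ if $\mu$ is obtained from $\lambda$ by removing an odd box, and is $0$ otherwise. With coefficients twisted by $w_1$, the same holds with ``even'' in place of ``odd'' (\cite{Eh}, \cite{Po}). Let $\beta$ be half the boundary operator in either case. Modulo $2$ it is dual to $Sq^1$ (resp. $Sq^1+w_1$).

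Fix one parity. Neighboring boxes have opposite parities, so boxes of the fixed parity can be added and removed independently of each other. The complex of $BO$ is thus a direct sum of cubes $\{\mu\cup B:B\subset A\}$. Here $\mu$ has no removable box of the fixed parity, and $A$ is its set of addable boxes of that parity. If $A\neq\emptyset$, the cube is the cone of an isomorphism, so it is acyclic for $\beta$.

The complex of $K$ consists of the diagrams which omit the box $\square=(a+1,b+1)$. It contains a cube or misses it, unless $\square\in A$. In that case it meets the cube in the face belonging to $A\setminus\{\square\}$.

List the addable and removable boxes of $\mu$ alternately, starting from the first row. The successive differences of their contents are the lengths of the vertical and horizontal segments of the rim of $\mu$. Suppose that $A=\{\square\}$. Then all the other boxes in the list have the same parity. So the vertical segments above $\square$ and the horizontal segments to its left have even lengths. These lengths add up to $a$ and $b$ respectively, and hence $(a,b)$ is not good. In the same way, $A=\emptyset$ occurs exactly when the fixed parity is odd and $\mu$ is made of $2\times2$ blocks.

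Now let $(a,b)$ be good. We have shown that the twisted complex of $K$ is acyclic for $\beta$. The homology of the untwisted one has as a basis the diagrams made of $2\times2$ blocks which omit $\square$. They correspond to the partitions $\lambda$ with $\lambda_{\lfloor a/2\rfloor+1}\leq\lfloor b/2\rfloor$, placed in degree $4|\lambda|$. This gives the dimension of $H^*(\widetilde K;\F)$ in every degree. Then (ii) follows as (i) did, with $x_i^2$ and $y_j^2$ in place of $x_i$ and $y_j$.

By the Pieri formula, multiplication by $w_1$ adds one box in all possible ways. Since $(a,b)\neq(0,0)$, either the first row or the first column can always be lengthened within $K$. Comparing leading terms, we see that $w_1$ is not a zero divisor. The Gysin sequence becomes an exact sequence of complexes with $\F_2$ coefficients
\[
0\to(H^*K,Sq^1+w_1)\xrightarrow{\,w_1\,}(H^*K,Sq^1)\to(H^*\widetilde K,Sq^1)\to0,
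\]
whose first term is acyclic. Hence $H^*(\widetilde K;\F_2)$ has a basis consisting of the classes dual to the above block diagrams, and of pairs $y,Sq^1y$. The former come from integral cocycles on $BO$, and each $y$ extends to $BSO$. These classes define a module map from $H\Z_{(2)}\wedge BSO_+$ to a wedge of suspensions of $H\Z_{(2)}$ and $H\F_2$. Its restriction to $H\Z_{(2)}\wedge\widetilde K_+$ is an equivalence modulo $2$ between modules of finite type, and so it is an equivalence. This proves (iii).
\end{proof}

\section{The spectra $D_s$}

We work in one of the following three cases.
\[
\begin{array}{llllll}
(\mathrm N)&\text{nonoriented},&\ell=2,&\Gamma=O(1),&d=1,&E=H\F_2;\\
(\mathrm O_2)&\text{oriented},&\ell=2,&\Gamma=O(1),&d=1,&E=H\Z_{(2)};\\
(\mathrm O_\ell)&\text{oriented},&\ell\text{ an odd prime},&\Gamma=U(1),&d=2,&E=BP.
\end{array}
\]
In each case there is a map $M\to E$ preserving the unit. Cohomology has coefficients in $\F_\ell$, and $\PP^i$ means $Sq^i$ when $\ell=2$. A sequence $\ii=(i_1,\dots,i_j)$ of positive integers is \emph{admissible} if $i_t\geq\ell i_{t+1}$ for all $t$. We call $j\geq0$ its length, and put $\PP^\ii=\PP^{i_1}\cdots\PP^{i_j}$.

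\begin{theorem}\label{Ds}
For $s\geq1$ the unit of $M(ds,ds)_\ell$ factors as
\[
S\longrightarrow D_s\longrightarrow M(ds,ds)_\ell
\]
in such a way that $\pi_n(D_s\wedge T)\to\pi_n(E_\ell\wedge T)$ is an isomorphism for every connective spectrum $T$, provided that
\[
n\leq2^{s+1}-3\ \text{ in case }(\mathrm N),\qquad n\leq2\ell^{s+1}-4\ \text{ in cases }(\mathrm O_2),(\mathrm O_\ell).
\]
In case $(\mathrm N)$ the subscripts $\ell$ may be omitted.
\end{theorem}

Put $\omega=(x_1\cdots x_s)^{-1}$ and $\mathcal H_s=\omega\,\F_\ell[x_1,\dots,x_s]$, with $\PP^ix^m=\binom mix^{m+i(\ell-1)}$. Let $GL_s(\F_\ell)$ act on rational functions by linear substitution followed by multiplication by the determinant. In its group algebra over $\F_\ell$, let $\tau$ be the average of the diagonal matrices. Let $\sigma_i$ be the transposition of $x_i$ and $x_{i+1}$, and let $U_{ij}$ be the sum of the $\ell$ substitutions $x_j\mapsto x_j+cx_i$. The idempotent $\tau$ commutes with $\sigma_i$ and $U_{ij}$. Put
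\[
e_i=(1-\sigma_i)U_{i,i+1}\tau\qquad(1\leq i<s).
\]

\begin{lemma}\label{hecke}
We have $e_i^2=e_i$, $e_ie_{i+1}e_i=e_{i+1}e_ie_{i+1}$, and $e_ie_j=e_je_i$ for $|i-j|>1$.
\end{lemma}

\begin{proof}
The last relation is clear. For the others take $i=1$. By the Bruhat decomposition, $(U_{12}+U_{12}\sigma_1U_{12})\tau$ is a multiple of the sum of a subgroup containing $\sigma_1$. Hence
\begin{equation}\label{bruhat}
(1-\sigma_1)U_{12}\sigma_1U_{12}\tau=-e_1.
\end{equation}
Since $U_{12}^2=0$, this gives $e_1^2=e_1$. Put $U_*=U_{12}U_{23}U_{13}$. Direct multiplication gives
\begin{align*}
U_{12}U_{23}U_{12}&=U_*-U_{12}U_{13},& U_{12}U_{23}\sigma_1U_{12}&=U_{12}\sigma_1U_{12}U_{13},\\
U_{12}\sigma_2U_{23}U_{12}&=\sigma_2U_*,& U_{12}\sigma_2U_{23}\sigma_1U_{12}&=\sigma_2\sigma_1U_*.
\end{align*}
With \eqref{bruhat} we obtain $e_1e_2e_1=(1-\sigma_1)(1-\sigma_2+\sigma_2\sigma_1)U_*\tau$. The product of the first two factors is the alternating sum of the permutations of $x_1,x_2,x_3$. Consider the automorphism of $GL_3$ given by inverse transposition and reversal of the variables. It fixes the right side and exchanges $e_1$ and $e_2$.
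\end{proof}

Let $e$ be the product of the $e_i$ along a reduced word for the longest permutation, and let $e=\tau$ if $s=1$. By Lemma \ref{hecke} this product does not depend on the word. Since the word can begin with any letter, $e_ie=e$ for all $i$. So $e$ is an idempotent, and its image on any module is the subspace fixed by $\tau$ and all the $e_i$.

We now realize $e$ by a map of spectra. Let $L$ be the standard representation of $\Gamma$. Let $X=(S^{-L})_{h\Gamma}$ be the Thom spectrum of $-L$ over $B\Gamma$, so that $H^*(X^{\wedge s})=\mathcal H_s$. Let $\overline X$ be the fiber of the composite $\epsilon:X\to B\Gamma_+\to S$. Then $H^*(\overline X^{\wedge s})$ is the quotient $\overline{\mathcal H}_s$ of $\mathcal H_s$ by the span of the monomials in which some exponent is $0$. Put $Y=\overline X$ in case $(\mathrm O_2)$, and $Y=X$ otherwise.

\begin{lemma}\label{delta}
There is a self-map $\delta$ of $X\wedge X$, which lifts to a self-map of $\overline X\wedge\overline X$, such that
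\[
(\delta^*f)(x,y)=f(x,y-x)-f(y,y-x).
\]
\end{lemma}

\begin{proof}
The maps $1\wedge\epsilon$ and $\epsilon\wedge1$ define a map $X\wedge X\to X\times_SX$ with fiber $\overline X\wedge\overline X$. Composing with the difference map $X\times_SX\to\overline X$, we obtain $\partial:X\wedge X\to\overline X$. It is null on $\overline X\wedge\overline X$.

Let $A$ be the homotopy orbit spectrum of $S^{-L}\wedge S^{-L}$ for the diagonal subgroup of $\Gamma\times\Gamma$. Identify the quotient group with $\Gamma$ by $(g,g')\mapsto g^{-1}g'$. It acts on $A$, and $A_{h\Gamma}=X\wedge X$. So $\partial$ is adjoint to a $\Gamma$-map $A\to\overline X$, where $\overline X$ has the trivial action.

This map is null if we forget the action. Indeed, the restrictions of $1\wedge\epsilon$ and $\epsilon\wedge1$ to $A$ are induced by the two coordinate inclusions $L\to L\oplus L$. A rotation joins these through equivariant linear injections, and gives a homotopy over $S$.

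Since $\Gamma$ is the unit sphere of $L$, there is a fiber sequence $\overline X\wedge S^{-L}\to\overline X\to F(\Gamma_+,\overline X)$ of spectra with $\Gamma$-action. By the coinduction adjunction, our map lifts to a $\Gamma$-map $A\to\overline X\wedge S^{-L}$. Taking homotopy orbits gives
\[
\delta':X\wedge X\to\overline X\wedge X\quad\text{with}\quad(1\wedge\epsilon)\delta'=\partial.
\]
Let $\delta$ be its composite with $\overline X\wedge X\to X\wedge X$. The restriction of $\delta'$ to $\overline X\wedge\overline X$ lifts to the fiber $\overline X\wedge\overline X$ of $1\wedge\epsilon$, because $\partial$ is null there.

If $f$ depends only on the first variable, then $\delta^*f=f(x)-f(y)$. Since $\delta$ comes from a $\Gamma$-map, $\delta^*$ is linear over $H^*B\Gamma$, that is, $\delta^*(yf)=(y-x)\delta^*f$. The formula follows, because $y-x$ acts injectively on $\mathcal H_2$.
\end{proof}

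\begin{lemma}\label{realize}
The operators $\tau$ and $e_i$ preserve $\mathcal H_s$ and fix $\omega$. They are induced by self-maps of $(X^{\wedge s})_\ell$, which lift to self-maps of $(Y^{\wedge s})_\ell$.
\end{lemma}

\begin{proof}
For $\ell=2$ we have $\tau=1$. Let $\ell$ be odd and $0<c<\ell$. The $c$-th power map $S^L\to S^{L^c}$ induces an $\ell$-adic equivalence $B\Gamma^{-L^c}\to X$. Its inverse, followed by the map $B\Gamma^{-L^c}\to X$ classifying $L^c$, induces $f(x)\mapsto f(cx)$. So $\tau$ is realized, and clearly $\tau\omega=\omega$.

For $e_i$ it suffices to take two variables $x,y$. Let $u$ be the substitution $y\mapsto y-x$. Its nontrivial powers are conjugate under diagonal matrices, so $e_1=\tau(1-\sigma_1)(1-u)\tau$. If $\tau f=f$, then $f(y,x-y)=-f(y,y-x)$. Therefore
\[
e_1f=\tau\bigl(f(x,y)+f(y,x)-\delta^*f\bigr).
\]
Thus $e_1$ is realized by Lemma \ref{delta}. Finally $\delta^*\omega=\omega$, and so $e_1\omega=\omega$.
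\end{proof}

\begin{lemma}\label{indep}
The elements $\PP^\ii\omega$, for $\ii$ admissible of length at most $s$, are independent in $\mathcal H_s$. For $\ell=2$, those for which $\ii$ does not end in $1$ are independent in $\overline{\mathcal H}_s$.
\end{lemma}

\begin{proof}
For $\ii$ of length $j$ put $g_\ii=\PP^\ii(x_1\cdots x_j)^{-1}$. We claim that $g_\ii$ is a symmetric polynomial whose lexicographically highest term is $\pm\prod_tx_t^{(\ell-1)i_t-1}$. This is clear for $j\leq1$. Let $j\geq2$ and $\ii=(i_1,\ii')$. Taking the coefficient of $x_t^{-1}$ commutes with the operations. So by induction
\[
\PP^{\ii'}(x_1\cdots x_j)^{-1}=\sum_tx_t^{-1}g_{\ii'}(x_1,\dots,\widehat{x_t},\dots,x_j)+h,
\]
where $h$ is a polynomial. Both $g_{\ii'}$ and $h$ have degree at most $(\ell-1)(i_2+\dots+i_j)<i_1$. By instability and the Cartan formula,
\[
g_\ii=\sum_t\sum_{v<i_1}\pm x_t^{(\ell-1)(i_1-v)-1}\,\PP^vg_{\ii'}(x_1,\dots,\widehat{x_t},\dots,x_j).
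\]
Every exponent in $\PP^vg_{\ii'}$ is at most $\ell((\ell-1)i_2-1)<(\ell-1)i_1-1$. The claim follows.

Given a linear relation, let $j$ be the least length occurring in it, and take the coefficient of $(x_{j+1}\cdots x_s)^{-1}$. Longer sequences contribute nothing, because their $g_\ii$ are polynomials. The remaining $g_\ii$ have distinct highest terms, which is a contradiction. If $\ell=2$ and $\ii$ does not end in $1$, the highest term has no exponent $0$. So the argument also works in $\overline{\mathcal H}_s$.
\end{proof}

\begin{lemma}\label{fixed}
The elements $\PP^\ii\omega$, for $\ii$ admissible of length at most $s$, span $e\mathcal H_s$.
\end{lemma}

\begin{proof}
They lie in $e\mathcal H_s$ by Lemma \ref{realize}. We bound the dimension of this space in each degree.

First let $0\neq f\in\mathcal H_2$ be homogeneous with $e_1f=f$, and let $x^{m'}y^m$ be its monomial with least $m$. We claim that
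\begin{equation}\label{adm}
m'+1\geq\ell(m+1).
\end{equation}
The function $h=U_{12}\tau f$ is invariant under the stabilizer of the line $\F_\ell x$. So it has a translate $h_v$ for each of the $\ell+1$ lines $\F_\ell v$ of linear forms, and $f=h_x-h_y$. Since $\sigma_1f=-f$, the order of $f$ is $m$ along both $x=0$ and $y=0$. Let $v$ span another line, and write
\[
f=(h_x-h_v)-(h_y-h_v).
\]
The first term is a translate of $f$ and has order $m$ along $v=0$. A transvection which fixes $v$ and is the identity modulo $v$ carries it to the second term. Hence $f$ has order at least $m+1$ along $v=0$. It follows that $m'+m\geq2m+(\ell-1)(m+1)$, which is \eqref{adm}.

Now let $0\neq f\in e\mathcal H_s$ be homogeneous. Take its monomial $\prod x_t^{m_t}$ with $(m_s,\dots,m_1)$ lexicographically least. Since $\tau f=f$, we have $m_t+1=(\ell-1)i_t$ with integers $i_t\geq0$. Applying \eqref{adm} to the coefficient of $\prod_{v\neq t,t+1}x_v^{m_v}$ in $f$ gives $i_t\geq\ell i_{t+1}$. So the dimension of $e\mathcal H_s$ in each degree is at most the number of admissible sequences of length at most $s$ in that degree. Lemma \ref{indep} completes the proof.
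\end{proof}

In case $(\mathrm O_2)$ the next lemma says that cusps kill the Kahn--Priddy map. A related connection between that map and folds is in \cite{Sz2}.

\begin{lemma}\label{unit}
The unit $S\to M(d,d)$ extends from the bottom cell to $\Sigma^dY$.
\end{lemma}

\begin{proof}
If $Y=X$, the zero homomorphism $L\to\varepsilon^d$ gives the extension. In case $(\mathrm O_2)$, the spectrum $\Sigma X$ is the cofiber of the transfer $\R P^\infty_+\to S$. Hence $\Sigma\overline X$ is the cofiber of its restriction to the fiber of the collapse $\R P^\infty_+\to S$. We must show that the image of the transfer in $[\R P^\infty_+,M(1,1)]$ comes from a point. The groups $[\Sigma\R P^{2j},M(1,1)]$ are finite, so there is no $\lim^1$ term. It therefore suffices to work over $P=\R P^{2j+1}$.

Choose a small section $\eta$ of $L$ over $P$, transverse to the zero section. Put
\[
W=\{(z,v,t):z\in P,\ v\in L_z,\ |t|\leq1,\ |v|^2v+tv=\eta(z)\}.
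\]
This is a compact manifold with $TW\oplus L\cong T(P\times[-1,1])\oplus L$, so it is oriented. Its projection to $P\times[-1,1]$ has corank at most $1$. Over $t=1$ it is one copy of $P$. Over $t=-1$ it is the double cover $S^{2j+1}\to P$ together with a copy of $-P$. Under \eqref{dual} the double cover represents the transfer, and the classes of $\pm P\to P$ come from a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ds}]
By Lemma \ref{realize}, the idempotent $e$ is induced by a self-map of $((\Sigma^dY)^{\wedge s})_\ell$. Let $D_s$ be the $\ell$-completed telescope of this map. It is a wedge summand, and its cohomology is the image of $e$. Since $e\omega=\omega$, the bottom cell factors through $D_s$. Lemma \ref{unit} and \eqref{pair} now give the factorization of the unit. In case $(\mathrm N)$ the integral homology groups of $X$ are finite $2$-groups, so no completion is needed.

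By Lemma \ref{fixed} the map $H^*E\to H^*D_s$ is onto. The module $H^*E$ has as a basis the admissible monomials $\PP^\ii$, where in case $(\mathrm O_2)$ those ending in $Sq^1$ are omitted. By Lemma \ref{indep}, the kernel vanishes below the least degree of a basis element of length $s+1$. This degree is $c=2^{s+1}-1$ in case $(\mathrm N)$, and $c=2\ell^{s+1}-2$ otherwise. Both $D_s$ and $E_\ell$ are of finite type over $\Z_\ell$, so the cofiber of $D_s\to E_\ell$ is $(c-1)$-connected. The same holds after smashing with $T$, which gives the isomorphism for $n\leq c-2$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

Let $(a,b)$ be given by \eqref{ab}. In the oriented case replace it by $(a+1,b+1)$ if it is not good. This leaves the rational Thom numbers unchanged and only discards some of the mod $2$ ones. In particular, Proposition \ref{homology} shows that all the Thom numbers of order $r$ vanish for a map of corank at most $r$.

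Put $t=\kappa(n)-1$ in the nonoriented case and $t=\kappa(n)-2$ in the oriented case. Let $D$ be $D_t$ in cases $(\mathrm N)$ and $(\mathrm O_2)$, and $D_{t/2}$ in case $(\mathrm O_\ell)$. We have $n+4\leq2^{t+1}$ (resp. $n+4\leq3^{t/2+1}$). So in all cases $n$ lies in the range of Theorem \ref{Ds}, and $D$ maps to $M(t,t)_\ell$. Let $Q$ be the cofiber of $M(a,b)\to M$.

\begin{lemma}\label{exact}
The following sequence is exact:
\[
0\to\pi_n(D\wedge M(a,b)\wedge Z)\to\pi_n(D\wedge M\wedge Z)\to\pi_n(D\wedge Q\wedge Z).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{Ds} it suffices to show that $E\wedge M(a,b)\to E\wedge M$ has a left inverse. In cases $(\mathrm N)$ and $(\mathrm O_2)$ this follows from Proposition \ref{homology} (i), (iii) and the Thom isomorphism. In case $(\mathrm O_\ell)$, both $M(a,b)$ and $Q$ have cohomology in even degrees only, by Proposition \ref{homology} (ii). So $BP_*M(a,b)$ and $BP_*Q$ are free on even generators, and the connecting map of $BP$-modules is null.
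\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The element $x=[f_0]-[f_1]\in\mathcal B(a,b)$ vanishes in $\pi_n(M\wedge Z)$. By Lemma \ref{exact}, its image $1\wedge x$ in $\pi_n(D\wedge M(a,b)\wedge Z)$ is zero. The pairing \eqref{pair} sends $1\wedge x$ to the image of $x$ in $\mathcal B(a+t,b+t)\otimes\Z_\ell$, where the tensor product is omitted in case $(\mathrm N)$. In the oriented case this holds for every $\ell$. Hence $x=0$ in $\mathcal B(a+t,b+t)$. Lemma \ref{hp} (ii) gives a cobordism of kernel rank at most $a+t+1$, and so of corank at most $r+\kappa(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $x\in\pi_n(M\wedge Z)$ be the class of $f$. By Proposition \ref{homology}, the hypothesis implies that $x$ vanishes in $H_n(Q\wedge Z;\F_2)$, and in the oriented case also in $H_n(Q\wedge Z;\Q)$.

It follows that $x$ vanishes in $E_n(Q\wedge Z)$. In case $(\mathrm N)$ there is nothing to prove. In case $(\mathrm O_\ell)$ this group is a sum of groups $BP_jZ$. These are torsion free because $H_*(P;\Z)$ is. In case $(\mathrm O_2)$, the module $E\wedge Q$ is a retract of $H\Z_{(2)}\wedge BSO_+$, all of whose torsion has order $2$. So $E_n(Q\wedge Z)$ is the sum of a torsion free group and an $\F_2$-vector space. In such a group a torsion element divisible by $2$ is zero.

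By Theorem \ref{Ds} and Lemma \ref{exact}, the element $1\wedge x\in\pi_n(D\wedge M\wedge Z)$ comes from $\pi_n(D\wedge M(a,b)\wedge Z)$. Applying \eqref{pair}, we see that $x$ vanishes in the cokernel of
\[
\mathcal B(a+t,b+t)\longrightarrow\pi_n(M\wedge Z)
\]
after tensoring with $\Z_\ell$ (without tensoring in case $(\mathrm N)$). Hence $x$ lies in the image. Lemma \ref{hp} (i) gives the required map.
\end{proof}

\section{Proof of Theorem \ref{main3}}

We work in case $(\mathrm N)$ for nonoriented manifolds and in case $(\mathrm O_3)$ for oriented ones. Thus $\kappa(n)=d\log_\ell n+O(1)$. Let $a$ be large and $b=a+k$, with $(a,b)$ good. All implied constants depend only on $k$.

For even $m>0$ let $\psi_m$ be the additive characteristic class of degree $dm$ whose value on $L$ is $y^m$, where $y$ is the Euler class of $L$. Put $u_m=\psi_mU\in H^{dm}M$. Let $q$ be the least power of $\ell$ greater than $b+1$, and put
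\[
t=\lfloor a/d\rfloor+2,\qquad h=t(q-1).
\]
Let $\theta$ be the Milnor basis element \cite{Mi} dual to $(\xi_1\cdots\xi_t)^{q-1}$. Then $h=O(a^2)$, and the degree of $\theta$ is of the order of $a\ell^{a/d}$.

\begin{lemma}\label{theta}
We have $\theta u_m=0$ in $H^*M(a,b)$ for all even $m>0$. On the other hand, $\theta(z_1\cdots z_h)\neq0$ in $H^*(B\Gamma^h)=\F_\ell[z_1,\dots,z_h]$.
\end{lemma}

\begin{proof}
For a Laurent monomial, $\theta(\prod z_j^{n_j})$ is the coefficient of $(\xi_1\cdots\xi_t)^{q-1}$ in
\[
\prod_jz_j^{n_j}\bigl(1+\xi_1z_j^{\ell-1}+\xi_2z_j^{\ell^2-1}+\cdots\bigr)^{n_j}.
\]
This gives the second assertion. Modulo the $q$-th powers of the $\xi_i$, the exponent of each bracket may be replaced by its residue in $\{0,\dots,q-1\}$. So the coefficient is zero if these residues add up to less than $h$.

By Proposition \ref{homology} we may test $\theta u_m$ along \eqref{torus}. There $u_m$ becomes
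\[
\Bigl(\sum y_j^m-\sum x_i^m\Bigr)\prod y_j\Big/\prod x_i,
\]
with $t-2$ variables $x_i$ and at most $b$ variables $y_j$. In each monomial the residues add up to at most $(t-1)(q-1)+b<h$.
\end{proof}

Below we construct, for each such $a$, connected finite complexes $C$ with
\begin{equation}\label{dim}
\dim C\leq a^{O(1)}\ell^{a/d}.
\end{equation}
Given a large $n$, we can choose $a=d\log_\ell n-O(\log\log n)$ so that $2\dim C<n+k$. Let $P$ be the double of a regular neighborhood of $C$ in $\R^{n+k}$. It is closed and orientable, and $C$ is a retract of it up to homotopy. By \eqref{dual}, a stable map $C\to\Sigma^kM(a',b')$ with $b'-a'=k$ gives an element of $\mathcal B(a',b')$, which is zero only if the map is null. Similarly, a stable map $C\to\Sigma^kM$ gives a bordism class, which comes from $\mathcal B(a,b)$ only if the map lifts to $\Sigma^kM(a,b)$.

\begin{proof}[Proof of Theorem \ref{main3} (i)]
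Let $m$ be the least multiple of $6$ greater than $h+|k|$. We first find $(a_0,b_0)$ with $b_0-a_0=k$ and $a_0=O(\log m)$, and an element $\alpha\in\pi_{dm}M(a_0,b_0)$ on which $u_m$ is nonzero.

Let $B=\Sigma^{-d}B\Gamma$ be the Thom spectrum of $L-d$. Its Thom class is $y$. The zero homomorphism from a trivial bundle to the sum of $L$ and a trivial bundle gives a map $B\to M(a_1,b_1)$, where $b_1-a_1=k$ and $\min\{a_1,b_1\}=d$. Take $s=O(\log m)$ so that $dm$ lies in the range of Theorem \ref{Ds}. Since $E_{dm}B\to H_{dm}B$ is onto, there is $\zeta\in\pi_{dm}(D_s\wedge B)$ with $\langle U\otimes y^{m+1},\zeta\rangle=1$.

As $U$ generates $H^*D_s$, the class $u_m$ pulls back to $U\otimes y^{m+1}+\varphi U\otimes y$ for some operation $\varphi$ of degree $dm$. Since $\zeta$ is spherical,
\[
\langle\varphi U\otimes y,\zeta\rangle=\langle U\otimes\chi(\varphi)y,\zeta\rangle,
\]
where $\chi$ is the conjugation. This is zero, because $m+1$ is not a power of $\ell$. Put $(a_0,b_0)=(a_1+ds,b_1+ds)$. We take for $\alpha$ an integral element congruent modulo $\ell$ to the image of $\zeta$.

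Let $R$ be the skeleton of $B^{\wedge h}$ of dimension $\deg\theta$, with bottom cell $S$. Consider
\[
\gamma:\Sigma^{dm-1}(R/S)\longrightarrow S^{dm}\xrightarrow{\ \alpha\ }M(a_0,b_0).
\]
The unit of $M$ extends over $R$. So $\alpha$ extends over $\Sigma^{dm}R$ as a map to $M$, and $\gamma$ is null in $M$. If $\gamma$ were null in $M(a,b)$, then $\alpha$ would extend to a map $\Sigma^{dm}R\to M(a,b)$. This map would pull $u_m$ back to a nonzero multiple of the bottom class $z_1\cdots z_h$, contrary to Lemma \ref{theta}.

Since $dm+k-1\geq dh$, the spectrum $\Sigma^{dm+k-1}(R/S)$ is the suspension spectrum of a complex $C$, which satisfies \eqref{dim}. Apply Lemma \ref{hp} (i) to the resulting element of $\mathcal B(a_0,b_0)$. We obtain a null-bordant map $f$ of kernel rank at most $a_0+1=O(\log\log n)$. For large $n$ we have $a\geq a_0+2$, and so $[f]\neq0$ in $\mathcal B(a,b)$. Hence $f$ has no null-cobordism of kernel rank at most $a$.

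It remains to find an immersion in case $(\mathrm N)$ with $k>0$. Now let $m$ be the least number of the form $2^j-2$ with $m\geq h$. The transfer of the circle bundle $\R P^\infty\to\mathbb CP^\infty$ gives a stable map $\mathbb CP^\infty\to B\to M(0,k)$. It pulls $u_{2i}$ back to $z^i$, where $z$ generates $H^2\mathbb CP^\infty$. Let $T=(\mathbb CP^\infty)^m$, and let $\alpha:T\to M(0,k)$ be the sum of these maps over the factors. Every homogeneous class in $H^*MO$ pulls back to a multiple of a power sum $\pi_i=\sum_vz_v^i$, and $\alpha^*u_m=\pi_{m/2}$.

The base component $\mathbf K$ of $\Omega^\infty MO$ is a product of mod $2$ Eilenberg--Mac\,Lane spaces, and $\alpha$ gives a map of spaces $T\to\mathbf K$. Replace both spaces by finite skeleta of dimension $m+\deg\theta+1$, and let $C_0$ be the cofiber. The composite $\gamma:\Sigma^{-1}C_0\to T\to M(0,k)$ is null in $MO$.

Suppose that $\gamma$ is null in $M(a,b)$. By Lemma \ref{theta} there is then a class $v\in H^m\mathbf K$ which restricts to $\pi_{m/2}$ and satisfies $\theta v=0$. Since $m\geq h$, the operation $\theta$ is nonzero on the fundamental class of $K(\F_2,m)$. So $v$ vanishes on each such factor of $\mathbf K$. Thus $v$ is a sum of products and of operations of positive degree applied to fundamental classes. The latter terms restrict to zero on $T$, because $z^{2^{j-1}-1}$ is not in the image of an operation of positive degree. So $\pi_{m/2}$ is a polynomial in lower power sums. Since $m/2$ is odd, this contradicts Newton's formula.

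We take $C=\Sigma^{k-1}C_0$. For $k>0$ every element of $\mathcal B(0,k)$ is represented by an immersion, by Hirsch's theorem \cite{Hi}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (ii)]
Write $H=H\F_2$. The operation $\theta$ lies in the finite Hopf algebra $\mathcal A(j)$ generated by $Sq^1,\dots,Sq^{2^j}$, where $j=t+\log_2q$. Let $\Theta$ be the top element of $\mathcal A(j)$. Its degree $g$ satisfies $2^j\leq g=O(a^22^a)$. Since $\mathcal A(j)$ is a Poincar\'e algebra, $\Theta$ is a left multiple of $\theta$. Hence $\Theta u_m=0$ in $H^*M(a,b)$.

Let $F\to R\to H\to\Sigma F$ be the cofiber sequence in which the last map is $(Sq^i):H\to\bigvee_{i\geq1}\Sigma^iH$. The bottom class of $H$ is nonzero on $R$, and all classes of positive degree vanish on $R$. Choose connective CW models $F\subset R$ of finite type, and let $F'\subset R'$ be their skeleta of dimension $2g+2$. Let $m$ be the least number of the form $2^i-2$ with $m\geq2g+|k|+4$. By the Freudenthal theorem, $\Sigma^{m+k}R'$ is the suspension spectrum of a complex $C$, which satisfies \eqref{dim}.

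Multiplying a unit-preserving map $H\to MO$ by the class of $\R P^m$, we obtain
\[
x:\Sigma^mR'\to\Sigma^mH\to MO.
\]
For $c\in H^*BO$, the class $x^*(cU)$ is the normal characteristic number $c[\R P^m]$ times the bottom class. The total normal class of $\R P^m$ is $1+z$. So $x^*u_m\neq0$, and $x^*(\Delta_\lambda(w)U)=0$ whenever $\lambda_1\geq2$. If $f:N\to P$ represents the bordism class given by $x$, then $f_!(c(\nu_f))$ is the pullback of $x^*(cU)$. Hence the Thom numbers of $f$ vanish as asserted.

Suppose that $x$ lifts to $M(a,b)$, and let $Q$ be the cofiber of the restriction $\Sigma^mF'\to M(a,b)$. This restriction is null in $MO$, so it is zero in cohomology by Proposition \ref{homology} (i). We obtain an exact sequence
\[
0\to H^*(\Sigma^{m+1}F')\to H^*Q\to H^*M(a,b)\to0.
\]
Let $\widetilde u\in H^mQ$ map to $u_m$. The induced map $\Sigma^m(R'/F')\to Q$ pulls $\widetilde u$ back to the bottom class of a $(2g+2)$-skeleton of $H$. So $\Theta\widetilde u\neq0$. This class lies in $H^{m+g}(\Sigma^{m+1}F')$ and is annihilated by $Sq^1,\dots,Sq^{2^j}$. But through degree $m+2g$ that module agrees with a free $\mathcal A(j)$-module on generators of degree greater than $m$. In such a module every nonzero element annihilated by these operations has degree greater than $m+g$. This is a contradiction. Hence no map bordant to $f$ has kernel rank at most $a$.
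\end{proof}

\section{Fold-maps and stable homotopy groups of spheres}

Let $n\geq2$. Ando \cite[Corollary 6.5]{Ando} identified $\pi_n^S$ with the oriented cobordism group of fold-maps $f:N\to S^n$ of degree $0$. He attached to a class $[f]$ the least Thom--Boardman symbol $I([f])$ for which $f$ has a null-cobordism with no higher symbol, and studied it for $n<8$. General position bounds the first entry of $I([f])$ by $\sqrt{n+1}$.

\begin{corollary}
For every $[f]\in\pi_n^S$, the first entry of $I([f])$ is at most $2\lceil\log_3(n+4)\rceil$. If the order of $[f]$ is a power of an odd prime $\ell$, and $n\leq2\ell^{s+1}-4$ with $s\geq1$, then the first entry is at most $2s+2$.
\end{corollary}

\begin{proof}
The source of such a fold-map is stably parallelizable \cite[Section 7]{Ando}, and the degree is $0$. So $f$ is oriented null-bordant. The pair $(1,1)$ is good. Hence the proof of Theorem \ref{main1} gives a null-cobordism of corank at most $1+(\kappa(n)-2)+1=\kappa(n)$.

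If $[f]$ has $\ell$-power order, then so has its class in $\mathcal B(1,1)$, and only the prime $\ell$ has to be considered. The same proof with $D=D_s$ shows that this class vanishes in $\mathcal B(2s+1,2s+1)$. Now apply Lemma \ref{hp} (ii).
\end{proof}

\begin{remark}
The targets in Theorem \ref{main3} are specially constructed. We have not proved that the logarithmic bounds are optimal for $P=\R^p$ or $P=S^n$. Nor have we proved that the bound in Theorem \ref{main2} is optimal in the oriented case.
\end{remark}

\end{document}
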